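# Wave patterns of arbitrary strength for the subsonic inflow problem of the Navier–Stokes–Fourier system at Prandtl number 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a viscous, heat-conducting ideal gas that enters a half-line at subsonic or sonic speed, with Prandtl number $3/4$ and $1<\gamma\le5/3$. Every far-field state that does not create a vacuum determines a unique pattern, made of a boundary layer, a rarefaction, a contact wave, and a shock or a second rarefaction. We prove that this pattern is asymptotically stable under small $H^1$ perturbations, with no restriction on the strength of any wave. If a shock is present, its profile is assumed to be spectrally stable. No assumption is made on the boundary layer, which may be expansive, degenerate or compressive. The proof rests on a monotonicity formula for the adjoint eigenvalue problem of a compressive layer, a way of inserting spectral information into the relative entropy method, and a finite-dimensional modulation of the contact wave.

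## 1. Introduction

An ideal polytropic gas enters a half-line with prescribed specific volume $v_-$, velocity $u_->0$ and temperature $\theta_-$. Let $\xi>0$ be the mass measured from the boundary, and let $k=u_-/v_-$. The Navier–Stokes–Fourier (NSF) system reads
$$
\begin{aligned}
&v_t+kv_\xi-u_\xi=0,\qquad u_t+ku_\xi+p_\xi=(\mu u_\xi/v)_\xi,\\
&c_v(\theta_t+k\theta_\xi)+pu_\xi=(\kappa\theta_\xi/v)_\xi+\mu u_\xi^2/v,
\end{aligned}\tag{1.1}
$$
where $p=R\theta/v$, $c_v=R/(\gamma-1)$ and $c_p=\gamma c_v$. Throughout the paper we assume
$$1<\gamma\le 5/3,\qquad \kappa=c_p\mu. \tag{1.2}$$
Since $\mu$ is the longitudinal viscosity, this is Becker's case [2] of Prandtl number $3/4$, which is close to the value for air.

We use the enthalpy $h=c_p\theta$ and write
$$U=(v,u,h),\quad g=1/\gamma,\quad \alpha=1-g,\quad p=\alpha h/v,\quad q=p/v,\quad \nu=\mu/v .$$
The scaling $(t,u,h,\mu)\mapsto(kt,u/k,h/k^2,\mu/k)$ makes $k=1$. With $\mathcal D=\partial_t+\partial_\xi$, the inflow problem becomes
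$$
\begin{aligned}
&\mathcal Dv=u_\xi,\qquad \mathcal Du+p_\xi=(\nu u_\xi)_\xi,\qquad g\mathcal Dh+pu_\xi=(\nu h_\xi)_\xi+\nu u_\xi^2,\\
&U(t,0)=U_-,\qquad u_-=v_-,\qquad U(0,\xi)=U_0(\xi)\to U_+\quad(\xi\to\infty).
\end{aligned}\tag{1.3}
$$
The characteristic speeds are $1$ and $1\pm\sqrt{\gamma q}$. A state is subsonic if $q>g$ and sonic if $q=g$. We assume $q_-\ge g$. The following waves are expected to describe the solution for large time.

**• Boundary layer.** A bounded stationary solution satisfies $u=v$. By (1.2), its total enthalpy $H=h+u^2/2$ satisfies $H-\nu H_\xi=\text{const}$, so $H$ is constant. If $v_b$ is the limit of $v$ at infinity, then
$$\nu v_\xi=\Gamma(v)-\Gamma(v_b),\qquad \Gamma(v)=v+p=(1-\tfrac\alpha2)v+\frac{\alpha H}{v},\qquad \Gamma'=g-q. \tag{1.4}$$
The convex function $\Gamma$ is minimal at the sonic value $v_*\ge v_-$. Hence a layer $U^B$ from $U_-$ to $U_b$ exists exactly when $0<v_b\le v_*$. It is *compressive* if $v_b<v_-$, *expansive* if $v_b>v_-$, and *degenerate* if $v_b=v_*>v_-$.

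**• 1-rarefaction.** If $U_b$ is sonic, a 1-rarefaction may lead from $U_b$ to a state $U_m$. Otherwise $U_m=U_b$. A 1-shock would have negative speed and cannot occur.

**• Contact wave.** It joins $U_m$ to a state $U^*$ with the same velocity and pressure. Its enthalpy is a self-similar solution $\Theta$ of a nonlinear heat equation (Section 2.4).

**• 3-wave.** A rarefaction, or a viscous shock $U^S$ of speed $1+j$ with $j>0$, joins $U^*$ to $U_+$.

Any of these waves may be absent.

### 1.1. Main result

**Proposition 1.1.** *A pattern of the above form from $U_-$ to $U_+$ exists if and only if*
$$u_+<\frac{\gamma+1}{\gamma-1}\,v_*+2\sqrt{\frac{h_+}{\gamma-1}}, \tag{1.5}$$
*and it is then unique.*

Condition (1.5) only excludes vacuum. We call a boundary layer or a shock profile *spectrally stable* if the linearization about it has no $L^2$ eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$.

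Let $\bar U_\beta$ be the superposition of the waves in which they are separated from each other and from the boundary by distances of order $\beta$. It is given by (3.1) at $t=0$.

**Theorem 1.2.** *Assume (1.2), $q_-\ge g$ and (1.5). If the 3-wave is a shock, assume that its profile is spectrally stable. Then there are $\beta_0,\varepsilon_0>0$ with the following property. If $\beta\ge\beta_0$ and*
$$U_0-\bar U_\beta\in H^1_0(\mathbb R_+),\qquad \|U_0-\bar U_\beta\|_{H^1}\le\varepsilon_0,$$
*then (1.3) has a unique global strong solution, and*
$$\sup_{\xi>0}\big|U-(U^B+U^{r}+U^{c}+U^{w}-U_b-U_m-U^*)\big|\to0\qquad(t\to\infty). \tag{1.6}$$
*Here $U^r$ is the centered 1-rarefaction and $U^c=(\alpha\Theta/p_m,u_m,\Theta)$ is evaluated at $(\xi-t)/\sqrt t$. The wave $U^w$ is either the centered 3-rarefaction or $U^S(\xi-4\beta-(1+j)t-X(t))$. In the second case $X'\in L^2(0,\infty)$ and $X'(t)\to0$.*

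The next theorem explains why no hypothesis on the boundary layer is needed.

**Theorem 1.3.** *Under (1.2), every compressive boundary layer with $q_-\ge g$ is spectrally stable.*

The density ratio $v_-/v_b$ in Theorem 1.3 can be arbitrarily large, although that of a shock is below $(\gamma+1)/(\gamma-1)$.

**Remark 1.4.**

1. Theorem 1.2 is unconditional when the 3-wave is a rarefaction. Spectral stability is known for weak shocks [11]. It was recently proved for sufficiently strong shocks [9], and it has been observed numerically over a wide range of strengths [10]. We do not prove it for intermediate strengths.
2. The constants $\beta_0,\varepsilon_0$ depend on the pattern. We do not treat large perturbations, supersonic inflow or other Prandtl numbers.

### 1.2. Previous results

Matsumura [17] classified the expected asymptotic states of the isentropic inflow problem. Matsumura and Nishihara [18] proved the stability of expansive layers of any strength and of weak compressive ones. Isentropic patterns containing a shock were studied in [8, 5].

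For the NSF system, Qin and Wang [21, 22] treated superpositions of a boundary layer, rarefactions and a contact wave under smallness assumptions. Large layers were constructed in [24]. The closest work is that of Huang, Kang, Lee and Oh [6], who added a viscous shock by the method of $a$-contraction with shifts (see [13]). They allow all $\mu,\kappa$, all $1<\gamma\le2$ and a large rarefaction, but require a weak degenerate layer, a weak contact wave and a weak shock. Under (1.2), Theorem 1.2 removes the first two restrictions, replaces the third by spectral stability, and covers all other patterns of subsonic inflow.

For a single large shock or noncharacteristic layer, spectral stability (with a nondegeneracy condition at $\lambda=0$) implies nonlinear stability under integrable perturbations [16, 19]. For compressive layers it is delicate. Costanzino, Humpherys, Nguyen and Zumbrun [3] studied the isentropic case by asymptotic analysis and numerical computation, and named full gas dynamics as an open problem. Serre and Zumbrun [23] found unstable large inflow layers of (1.1) for $\gamma>2$. See also [25] for layers close to a standing shock. We know of no earlier stability proof for compressive layers of (1.1) that covers all amplitudes.

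### 1.3. Idea of proof

We use the relative entropy of Dafermos and DiPerna. It dissipates in rarefactions and, after a correction of its flux, in expansive layers. Compressive layers and the contact wave produce errors that are not small.

For a compressive boundary layer we construct a quadratic form that increases along solutions of the adjoint eigenvalue problem, up to one thermal term. A Hardy inequality absorbs that term and gives Theorem 1.3.

We then cut each compressive layer, including the shock, out of the entropy estimate. Spectral stability bounds the perturbation inside the layer by its size at the cut. It also shows that the perturbation at the cut varies slowly in time. It is therefore nearly tangent to the boundary layer curve or to the Hugoniot curve. In these directions the entropy flux points into the layer, which closes the estimate.

For the contact wave we modulate finitely many modes of the linearized diffusion equation. They play the role that the shift plays for the shock.

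Several ingredients are borrowed. Weighted relative entropy with a shift comes from the $a$-contraction theory. The sign of the flux along the Hugoniot curve is the infinitesimal form of the property used by Leger and Vasseur [15]. Adjoint solutions are standard in Evans function theory [20, 3], and the passage from resolvent bounds to estimates in $L^2_t$ follows Kreiss and Kreiss [14]. The acoustic estimate near the contact adapts [7], and the estimate of $v_\xi$ is Kanel's [12]. Feedback through finitely many modes is familiar from data assimilation [1].

### 1.4. Organization of the paper

Section 2 describes the waves. Section 3 states the a priori estimate and deduces Theorem 1.2. Section 4 treats the wave interactions. Section 5 contains the linear theory and the proof of Theorem 1.3. Sections 6–8 prove the a priori estimate.

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm and set $\tau=\beta+t$.

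### 2.1. Proof of Proposition 1.1

As $v_b$ increases from $0$ to $v_*$, the velocity $u_b=v_b$ increases and $p_b$ decreases from $+\infty$. Along the 1-rarefaction curve of the sonic state, $p$ decreases further to $0$ and $u$ increases to $\frac{\gamma+1}{\gamma-1}v_*$. So $u_m$ is a continuous, strictly decreasing function of $p_m\in(0,\infty)$.

On the backward 3-wave curve of $U_+$, the velocity $u^*$ increases strictly with $p^*$ from $u_+-2\sqrt{h_+/(\gamma-1)}$ to $+\infty$. The two graphs meet at most once, and they meet exactly when (1.5) holds. ∎

### 2.2. Boundary layer and viscous shock

By (1.4), every boundary layer satisfies
$$|U^B-U_b|\le C(1+\xi)^{-1},\qquad |U^B_\xi|+|U^B_{\xi\xi}|\le C|u^B_\xi|\le C(1+\xi)^{-2}. \tag{2.1}$$

A *compressive layer* means either a compressive boundary layer or the shock. Each has a coordinate $y$ that increases downstream. For the boundary layer, $y=\xi>0$. For the shock, $y=(1+j)t-\xi+\text{const}\in\mathbb R$; in this frame we replace $u$ by $\text{const}-u$ and scale $j$ to $1$ as we did for $k$.

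In both cases the profile solves (1.4), with its own constants $H,v_b,v_*$:
$$u=v,\quad h=H-\frac{v^2}2,\quad \nu v_y=-G,\quad G=A-v-p=\Big(1-\frac\alpha2\Big)\frac{(v-v_b)(v^\sharp-v)}{v}>0. \tag{2.2}$$
Here $A=\Gamma(v_b)$ and $v_bv^\sharp=v_*^2$. The downstream state is subsonic, and the upstream state $v=v^\sharp$ of the shock is supersonic. We fix $\theta_0>0$ such that the profiles and their first two derivatives converge like $e^{-2\theta_0|y|}$.

### 2.3. Approximate rarefaction waves

Let $\rho$ be a smooth nondecreasing function with $\rho=0$ on $(-\infty,1]$, $\rho=1$ on $[2,\infty)$, and $\rho'$ unimodal. For a rarefaction with end speeds $w_l<w_r$, solve
$$w_t+ww_\xi=0,\qquad w(0,\xi)=w_0(\xi)=w_l+(w_r-w_l)\,\rho(\xi/\beta-n),$$
with $n=0$ for the first family and $n=3$ for the third. Let $U^R$ be the state on the rarefaction curve with characteristic speed $w$. It solves the Euler equations, converges uniformly to the centered wave, and satisfies
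$$|U^R_\xi|\le Cu^R_\xi\le \frac C\tau,\qquad \|U^R_{\xi\xi}\|_{L^1}\le \frac C\tau,\qquad \int_0^\infty\|U^R_{\xi\xi}\|^2dt\le \frac C{\beta^{2}}. \tag{2.3}$$
Indeed, $w_\xi=w_0'/(1+tw_0')$ along characteristics, and this function is unimodal. Also $\int_0^\infty\|w_{\xi\xi}\|^2dt=\int (w_0'')^2/(4w_0')$, and $(\rho'')^2\le C\rho'$.

### 2.4. Contact wave and a Poincaré-type inequality

Let $d=\mu p_m/\alpha$. For any $h_m,h^*>0$, the problem
$$-\tfrac z2\Theta'=d(\ln\Theta)'',\qquad \Theta(-\infty)=h_m,\quad\Theta(\infty)=h^*,$$
has a monotone solution [4]. Integration gives $\Theta'=\text{const}\cdot\Theta\varrho$, where
$$\varrho(z)=\exp\Big(-\int_0^z \frac{s\Theta(s)}{2d}\,ds\Big).$$
Fix $\kappa_0>0$ such that all derivatives of $\Theta$ are $O(e^{-2\kappa_0z^2})$.

The operator
$$\mathcal Le=d(e/\Theta)''+\tfrac12(ze)'=d\big(\varrho\,(e/(\Theta\varrho))'\big)'$$
is self-adjoint and nonpositive in $L^2(dz/(\Theta\varrho))$. Its resolvent is compact, because $\int z^2\varrho f^2\le C\int\varrho(f'^2+f^2)$. Let $e_1,e_2,\dots$ be an orthonormal basis with $\mathcal Le_i=-\lambda_ie_i$ and $\lambda_i\ge0$. By this equation, each $e_i$ and its derivatives have Gaussian decay.

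**Lemma 2.1.** *For every $\ell\ge1$ there are $N$ and $C_\ell$ such that, whenever $f'\in L^2(\mathbb R)$,*
$$\int e^{-\kappa_0z^2}f^2\,dz\le\frac1\ell\int f'^2\,dz+C_\ell\sum_{i=1}^N\Big(\int\frac{fe_i}{\Theta}\,dz\Big)^2 .$$

*Proof.* Otherwise there are functions $f_n$ with left side $1$, with $\|f_n'\|^2\le\ell$, and with $\int f_ne_i/\Theta\to0$ for each $i$. They satisfy $|f_n|\le C(1+|z|^{1/2})$. A subsequence converges locally uniformly to some $f$, and $f\ne0$ by dominated convergence. But $\varrho f$ is orthogonal to every $e_i$ in $L^2(dz/(\Theta\varrho))$, a contradiction. ∎

## 3. A priori estimates and proof of the main theorem

### 3.1. Local existence

We use the standard local theory (see [6, Proposition 3.1]). Suppose $U_0-U_+\in H^1$, $U_0(0)=U_-$, and $v_0,h_0$ have positive lower bounds. Then (1.3) has a unique solution with
$$U-U_+\in C([0,T_0];H^1),\qquad (u,h)_{\xi\xi}\in L^2(0,T_0;L^2).$$
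The time $T_0$ depends only on the $H^1$ norm and the lower bounds. The energy identities below hold for such solutions by the usual regularization.

### 3.2. Construction of the shift and of the modulated contact wave

Set $x=\xi-3\beta-t$ and $z=x/\sqrt\tau$, so that $\mathcal Dx=0$. For coefficients $b_1(t),\dots,b_N(t)$ define
$$\delta=\tau^{-1/4}\sum_{i=1}^Nb_ie_i(z),\qquad h^C=\Theta(z)+\delta,\qquad v^C=\frac{\alpha h^C}{p_m},\qquad u^C=u_m+\mu\Big(\ln\Theta+\frac\delta\Theta\Big)_x .$$
Let $U^{R_1}$ be the approximate 1-rarefaction. Let $U^{3}$ be the approximate 3-rarefaction, or the shock with coordinate $y=4\beta+(1+j)t+X(t)-\xi$. The reference state and the perturbation are
$$\bar U=U^B+(U^{R_1}-U_b)+\rho(\xi)\big[(U^C-U_m)+(U^3-U^*)\big],\qquad W=(\phi,\psi,\zeta)=U-\bar U. \tag{3.1}$$
Note that $W(t,0)=0$.

If there is a shock, fix $\varpi\in C_c^\infty(-1,1)$ with $\int\varpi\,v^S_y\,dy>0$. We define $X$ and $b_i$ by $X(0)=b_i(0)=0$ and
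$$X'=\int\varpi(y)\phi\,d\xi,\qquad \tau b_i'+(\lambda_i+\tfrac14)b_i=Mm_i, \tag{3.2}$$
where
$$m_i=\tau^{-1/4}\int_0^\infty\frac{\Xi\,e_i(z)}{\Theta(z)}\,d\xi,\qquad \Xi=g\zeta+p_m\phi .$$
The constant $M$ is chosen in Section 6. If there is no shock, $X=0$. For a given solution $U$, (3.2) is a locally Lipschitz system of ordinary differential equations.

### 3.3. A priori estimates

Let $\mathsf e\ge0$ be the sum of $u_\xi$ over the rarefactions and the expansive boundary layer. With sums taken over the compressive layers, set
$$\omega=\frac{e^{-\kappa_0z^2}}\tau,\qquad \mathsf l=\sum e^{-2\theta_0|y|},\qquad \mathcal N=\sum\iint e^{-\theta_0|y|}|W|^2,$$
$$\mathcal M=\sup_{[0,T]}\|W\|_{H^1}^2+\iint\Big(|W_\xi|^2+|(\psi,\zeta)_{\xi\xi}|^2+\mathsf e\,(\phi^2+\zeta^2)+\omega|W|^2\Big)+\mathcal N .$$
Double integrals are over $(0,T)\times\mathbb R_+$ unless stated otherwise. By (3.2), $\int_0^T|X'|^2dt\le C\mathcal N$.

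**Proposition 3.1.** *Under the assumptions of Theorem 1.2, there are $N,M,\varepsilon,\beta_1,C_0$ with the following property. If $\beta\ge\beta_1$ and $\sup_{[0,T]}\|W\|_{H^1}\le\varepsilon$, then*
$$\mathcal M+\iint|W_t|^2\le C_0\big(\|W(0)\|_{H^1}^2+\beta^{-1/4}\big).$$

### 3.4. Proof of Theorem 1.2

Choose $\varepsilon_0<\varepsilon$ and $\beta_0\ge\beta_1$ with $C_0(\varepsilon_0^2+\beta_0^{-1/4})\le\varepsilon^2/4$. By local existence and continuity, the solution is global and Proposition 3.1 holds with $T=\infty$.

Since $\|W\|_\infty^2\le C\|W\|\|W_\xi\|$, the function $\int|W|^6d\xi$ is at most $C\|W_\xi\|^2$, and its time derivative is at most $C\|W_t\|\|W_\xi\|$ in absolute value. Both are integrable, so $\|W\|_{L^6}\to0$. The $H^1$ bound then gives $\|W\|_\infty\to0$, and hence $X'\to0$. The $b_i$ are bounded by (3.2), so $U^C-U^c\to0$ uniformly. This proves (1.6). ∎

### 3.5. Notation

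The proof of Proposition 3.1 uses two large lengths, $\ell$ and $L\ge2\ell$. The numbers $N$ and $M$ depend only on $\ell$. Then $\varepsilon$ is taken small and $\beta$ large, depending on $\ell$ and $L$.

Constants $c,C$ depend only on the gas and the pattern. Constants $C_\ell$ may also depend on $\ell$, and constants $C_*$ on $\ell$ and $L$. None depends on $\varepsilon$, $\beta$ or $T$. We set
$$\mathcal R=\|W(0)\|^2_{H^1}+\beta^{-1/4}+(\varepsilon+\beta^{-1/4})\mathcal M .$$
The letter $J$ denotes any nonnegative function with $\|J(t)\|_{L^1}\le C_*\tau^{-3/4}$. Such a coefficient is harmless:
$$\iint J|W|^2\le C_*\int_0^T\tau^{-3/4}\|W\|\|W_\xi\|\,dt\le C_*\mathcal R. \tag{3.3}$$

## 4. Wave interaction estimates

By (3.2), $|X'|\le C\varepsilon$ and $|m_i|+|b_i|+\tau|b_i'|\le C_*\varepsilon$. A direct computation gives
$$\mathcal D\delta-d(\delta/\Theta)_{xx}=K,\qquad K=M\tau^{-5/4}\sum_{i=1}^N m_ie_i(z). \tag{4.1}$$
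In particular $\|K\|_{H^1}\le C_*\tau^{-1}$. With $\bar\nu=\mu/\bar v$ and $\bar p=p(\bar U)$, put
$$\Sigma=\nu u_\xi-\bar\nu\bar u_\xi,\qquad \Pi=\nu h_\xi-\bar\nu\bar h_\xi,\qquad \mathcal V=\nu u_\xi^2-\bar\nu\bar u_\xi^2 .$$

**Lemma 4.1.** *The perturbation satisfies*
$$
\begin{aligned}
&\mathcal D\phi-\psi_\xi=S_1,\qquad \mathcal D\psi+(p-\bar p)_\xi-\Sigma_\xi=S_2,\\
&g\mathcal D\zeta+pu_\xi-\bar p\bar u_\xi-\Pi_\xi-\mathcal V=gS_3,
\end{aligned}\tag{4.2}
$$
*where $S=X'U^S_\xi-K\,(\alpha/p_m,0,1)+r$ vanishes for $\xi\le1$, and*
$$\|r\|_{L^1}\le C_*\frac{\ln\tau}\tau,\qquad \iint\big(|r|^2+|r_{1\xi}|^2\big)\le C_*\beta^{-1/2},\qquad \iint|r||W|\le C_*\mathcal R. \tag{4.3}$$
*Moreover, $|U^i_\xi||\bar U-U^i|\le J$ for each elementary wave $U^i$, and $|\bar U_\xi|^2\le C(\mathsf e+\mathsf l+\omega)+J$.*

*Proof.* The residual $r$ has four sources.

(i) The cutoff $\rho(\xi)$ produces terms of size $e^{-c\tau}$ in $L^1\cap H^1$. The mass equation is linear, so nothing else enters $r_1$.

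(ii) A rarefaction leaves the viscous terms $O(|U^R_{\xi\xi}|+|U^R_\xi|^2)$, which are covered by (2.3).

(iii) Let $\mathfrak h=\ln\Theta+\delta/\Theta-\ln h^C=O(\delta^2)$. By (4.1), $U^C$ satisfies the three equations (1.3) with the respective errors
$$\frac{\alpha K}{p_m},\qquad \mu\Big(\mathcal D\mathfrak h+\frac K{h^C}\Big)_x,\qquad gK+d\,\mathfrak h_{xx}-\frac{\mu (u^C_x)^2}{v^C}.$$
Apart from $\alpha K/p_m$ and $gK$, they are $O(C_*\tau^{-3/2}e^{-cz^2})$.

(iv) The superposition produces the terms $(|U^i_\xi|+|U^i_{\xi\xi}|)|\bar U-U^i|$ and $|U^i_\xi||U^{i'}_\xi|$ with $i\ne i'$. The moving waves are at distance at least $c\tau$ from one another, so their mutual interactions are exponentially small.

It remains to consider the boundary layer. Up to exponentially small terms, $|\bar U-U^B|\le C\min(1,\xi/\tau)$. The derivative of the 1-rarefaction is $O(1/\tau)$ and is supported in $\xi\le C\tau$. The contact wave and the 3-wave lie in $\xi\ge c\tau$. By (2.1), the interactions are $O(\tau^{-1}\ln\tau)$ in $L^1$ and $O(\tau^{-1})$ in $L^2$, apart from terms of type (ii).

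This proves the first two bounds in (4.3) and the last assertions of the lemma. Finally,
$$\int|r||W|\,d\xi\le C\|r\|_{L^1}\|W\|^{1/2}\|W_\xi\|^{1/2}\le C\varepsilon^2\|W_\xi\|^2+C\|r\|_{L^1}^{4/3},$$
which gives the third bound. ∎

## 5. Linear estimates for compressive layers

In this section $v,h,p,q,\nu,G$ refer to a profile (2.2). Let $\mathbf u=(v,u,gh+u^2/2)$ be its conserved variables, and let
$$w=(\phi,\ \psi,\ g\zeta+v\psi),\qquad \pi=\alpha\zeta/v-q\phi,\qquad \mathcal H=\zeta+v\psi .$$
With sources $f$ and $F=(0,F_2,F_3)$, the linearized system in conservation form is
$$w_t+\Phi_y=a\,\mathbf u_y+f, \tag{5.1}$$
$$\Phi_1=\phi-\psi,\qquad \Phi_2=\psi+\pi-\frac Gv\phi-\nu\psi_y+F_2,\qquad \Phi_3=\mathcal H-p\Phi_1-\nu\mathcal H_y+F_3 .$$
For the boundary layer, $a=0$ and $W=0$ at $y=0$. For the shock, $a=-\int\varpi\phi\,dy$. The rescaling of time only multiplies $\varpi$ by a positive constant.

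### 5.1. Proof of Theorem 1.3

Fix $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$. The equation $\lambda w+\Phi_y=0$, with $F=0$, is a system $\mathbf Z_y=\mathbb A(\lambda,y)\mathbf Z$ for $\mathbf Z=(\Phi,\psi,\zeta)\in\mathbb C^5$.

The limit of $\mathbb A$ at an end state has no imaginary eigenvalue $i\sigma$. Indeed, the energy identity for such a mode is
$$\operatorname{Re}\lambda\,\big(q|\phi|^2+|\psi|^2+g|\zeta|^2/h\big)+\nu\sigma^2\big(|\psi|^2+|\zeta|^2/h\big)=0 .$$
If $\sigma\ne0$, then $\psi=\zeta=0$, and the momentum equation gives $\phi=0$. If $\sigma=0$, then $\lambda w=0$. As $\lambda\to+\infty$, one eigenvalue behaves like $-\lambda$ and two pairs behave like $\pm c\sqrt\lambda$. By continuity, there are always three stable and two unstable eigenvalues.

*Step 1: the adjoint system.* Let a dot denote $-\nu\,d/dy$, and put $\Lambda=\lambda\nu$ and $m=p+G=A-v$. By (2.2),
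$$\dot v=G,\quad \dot m=-G,\quad \dot h=-vG,\quad \dot p=-(q+\alpha)G,\quad \dot G=(q-g)G. \tag{5.2}$$
The pairing $\mathsf b\Phi_1+\chi\Phi_2+\vartheta\Phi_3-\dot\chi\psi-\dot\vartheta\mathcal H$ is constant for every solution $\mathbf Z$ precisely when
$$
\begin{aligned}
\dot{\mathsf b}&=-\Lambda\mathsf b+(m/v)\dot\chi+p\dot\vartheta,\\
\ddot\chi&=\Lambda(\mathsf b+\chi+\alpha v\vartheta)+(g-m/v)\dot\chi,\\
\ddot\vartheta&=g\Lambda\vartheta+\dot\vartheta+\alpha\dot\chi/v .
\end{aligned}\tag{5.3}
$$
This adjoint system has a two-dimensional space of solutions that decay exponentially as $y\to\infty$. Pairing them with an eigenfunction gives $\chi(0)\Phi_2(0)+\vartheta(0)\Phi_3(0)=0$.

It suffices to show that a decaying solution of (5.3) with $\chi(0)=\vartheta(0)=0$ vanishes. For then $(\chi,\vartheta)(0)$ takes all values in $\mathbb C^2$, and every eigenfunction has $\mathbf Z(0)=0$.

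*Step 2: a monotonicity formula.* Define
$$I=\frac{G\dot\chi}{\mu\lambda},\quad Y=\mathsf b-I,\quad P=\chi+v\vartheta,\quad \sigma=\dot\chi+v\dot\vartheta,\quad V=P+Y-gv\vartheta .$$
Then $\ddot\chi=(g-q)\dot\chi+\Lambda V$, and (5.2)–(5.3) give
$$
\begin{aligned}
&\dot I=\tfrac GvV,\qquad \dot P=\sigma+G\vartheta,\qquad \dot Y=-\Lambda Y+q\sigma-\tfrac GvV,\\
&\dot\sigma+\dot Y=\Lambda P+\sigma+m\dot\vartheta-\tfrac GvV,\qquad \ddot\vartheta=g\Lambda\vartheta+g\dot\vartheta+\alpha\sigma/v .
\end{aligned}\tag{5.4}
$$
Write $\langle f_1,f_2\rangle=\operatorname{Re}(\bar f_1f_2)$ and set
$$
\begin{aligned}
\mathcal Q={}&m\langle P,\sigma+Y\rangle-\tfrac v2|Y|^2+A\langle\chi,I\rangle+mh\langle\vartheta,\dot\vartheta\rangle\\
&+\tfrac12(G-p)|P|^2-m^2\langle P,\vartheta\rangle+\tfrac12\big(G(h+mv)-gmh\big)|\vartheta|^2 .
\end{aligned}
$$
We differentiate using (5.2), (5.4) and the identity
$$\big(G(h+mv)-gmh\big)^{\displaystyle\cdot}=G\,(p^2/\alpha+m^2-2Gv).$$
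The products $\langle\vartheta,\dot\vartheta\rangle$, $\langle P,\dot\vartheta\rangle$ and $\langle\vartheta,\sigma\rangle$ cancel. The remaining terms linear in $\sigma$ add up to $G\langle\sigma,P+Y\rangle$. Substituting $Y=V-P+gv\vartheta$, we obtain
$$
\begin{aligned}
\dot{\mathcal Q}={}&\operatorname{Re}\Lambda\,\big(m|P|^2+v|Y|^2+gmh|\vartheta|^2\big)+\frac{AG}\mu|\dot\chi|^2\operatorname{Re}\frac1\lambda+m|\sigma|^2+mh|\dot\vartheta|^2\\
&+G\Big\{\langle\sigma,V+gv\vartheta\rangle+\tfrac12|V|^2-v\langle\vartheta,V\rangle+(q+\alpha)|P|^2+2G\langle P,\vartheta\rangle\\
&\qquad\ +\Big(\frac{p^2}{2\alpha}-\frac{(m-gv)^2}2-Gv\Big)|\vartheta|^2\Big\}.
\end{aligned}\tag{5.5}
$$
The terms containing $\lambda$ are nonnegative. Minimizing the rest in $V$, then in $\sigma$ and $P$, gives $\dot{\mathcal Q}\ge mh|\dot\vartheta|^2-G\,\Omega_0|\vartheta|^2$, where
$$\Omega_0=\frac{(m-gv)^2}2-\frac{p^2}{2\alpha}+\frac{v^2}2+Gv+\frac{(1+g)^2Gv^2}{4p+2G}+\frac{G^2}{q+\alpha}.$$

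The layer lies in $v\le v_*$, so $p\ge gv$ and $q+\alpha\ge1$. Moreover,
$$(m-gv)^2\le\frac{(p-gv)^2}\alpha+\frac{G^2}g\le\frac{p^2-g^2v^2}\alpha+\frac{G^2}g .$$
Since $3/5\le g<1$, it follows that
$$\Omega_0\le\Omega:=\tfrac{11}6G^2+\tfrac{31}{15}Gv+\tfrac1{20}v^2. \tag{5.6}$$

*Step 3: a Hardy inequality.* Take $v\in(v_b,v_-]$ as the variable, and let $\mathcal I=\int mhG|\vartheta_v|^2dv$. The form $\mathcal Q$ tends to $0$ at $v_b$ and equals $-v|Y|^2/2\le0$ at the boundary. Hence
$$\mathcal I\le\int_{v_b}^{v_-}\Omega|\vartheta|^2dv .$$
Since $\vartheta$ vanishes at $v_-$, we have $|\vartheta(v)|^2\le\mathcal I\int_v^{v_-}(mhG)^{-1}dv'$. The function $\Omega$ is increasing on $[v_b,v_*]$, because $G_v=q-g\ge0$. Fubini's theorem gives
$$\mathcal I\le\mathcal C\,\mathcal I,\qquad \mathcal C=\int_{v_b}^{v_*}\frac{(v-v_b)\,\Omega}{mhG}\,dv. \tag{5.7}$$

We claim that $\mathcal C<1$. On $[v_b,v_*]$ we have $h\ge v_*^2/(\gamma-1)\ge\frac32v_*^2$ and $m\ge G+\frac35v$. Therefore
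$$\frac{\Omega}{mG}\le\frac{11}6+\frac{29}{30}\,\frac vm+\frac{v^2}{20mG}.$$
Let $s=v_b/v_*$. The first two terms contribute at most
$$\tfrac13(1-s)^2\Big(\tfrac{11}6+\tfrac{29}{30}\max\tfrac vm\Big).$$
If $s\ge\frac14$, the bound $v/m\le\frac53$ makes this at most $\frac{31}{48}$. If $s\le\frac14$, then $A\ge\frac45v^\sharp\ge\frac{16}5v_*$, so $v/m\le\frac5{11}$ and the contribution is at most $\frac{25}{33}$. By (2.2), the third term contributes
$$\int_{v_b}^{v_*}\frac{v^3\,dv}{20(1-\frac\alpha2)\,mh\,(v^\sharp-v)}\le\frac1{20}\cdot\frac54\cdot\frac53\cdot\frac23\,\ln(1+s)<\frac1{20}.$$
Thus $\mathcal C<0.81$.

It follows that $\mathcal I=0$, so $\vartheta=0$. The third equation of (5.3) gives $\dot\chi=0$, hence $\chi=0$. The second then gives $\mathsf b=0$. ∎

### 5.2. The entropy flux at the end states

At the end states $y=\pm\infty$, define the inviscid flux and the entropy flux
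$$A_\pm W=\big(\phi-\psi,\ \psi+\pi,\ \mathcal H-p(\phi-\psi)\big),\qquad \mathsf q_\pm(W)=\tfrac12\big(q\phi^2+\psi^2+g\zeta^2/h\big)+\pi\psi .$$
The entropy symmetrizes the Euler system. So $\mathsf q_\pm$ is diagonal in the characteristic modes, with the signs of the speeds. In particular, $\mathsf q_-$ is positive definite, and $\mathsf q_+$ is positive definite on the span of the two modes with positive speed. We call these modes *outgoing*.

Let $\mathbf L$ be the line spanned by $(0,1,0)$ for the boundary layer, and by $[\mathbf u]=\mathbf u(\infty)-\mathbf u(-\infty)$ for the shock.

**Lemma 5.1.** *If $W\neq0$ and $A_+W\in\mathbf L$, then $\mathsf q_+(W)<0$. Consequently, for all $W$,*
$$\mathsf q_+(W)\le-c|W|^2+C\operatorname{dist}(A_+W,\mathbf L)^2. \tag{5.8}$$

*Proof.* The matrix $A_+$ is invertible. With $\Phi=A_+W$ one has
$$2\mathsf q_+=q\phi\Phi_1+\psi\Phi_2+(\zeta/h)(\Phi_3-v\Phi_2).$$
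For the boundary layer, $\phi=\psi$ and $\zeta=-v\psi$. Hence $2\mathsf q_+=(g-q)(1+v^2/h)\psi^2<0$.

For the shock, let $\Delta=v^\sharp-v_b$, and let $p^\sharp=p-\Delta>0$ be the upstream pressure. By (2.2), $p-gv=(1-\frac\alpha2)\Delta$ and $[\mathbf u]=\Delta\,(-1,-1,p^\sharp-v)$. The solution of $A_+W=[\mathbf u]$ is
$$\phi=\frac{2p^\sharp}{1-\alpha/2}>0,\qquad \psi=\phi+\Delta>0,\qquad \zeta=-v\psi-\Delta v^\sharp<0 .$$
Hence $2\mathsf q_+=-\Delta\,(q\phi+\psi-\zeta p^\sharp/h)<0$. ∎

### 5.3. A space-time estimate

On the time interval $(0,T)$, let $|\!|\!|f|\!|\!|=\|f\|_{L^1_yL^2_t}+\|f\|_{L^2_yL^2_t}$.

**Proposition 5.2.** *Let the layer be spectrally stable. Let $W\in C([0,T];H^1_0)$ be a solution of (5.1), compactly supported in $y$, with $W_t\in L^2_{t,y}$ and $W(0)=0$. Then, with $C$ independent of $T$,*
$$\int_0^T\!\!\int e^{-\theta_0|y|}|W|^2\,dy\,dt\le C|\!|\!|(f,F)|\!|\!|^2 .$$

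*Proof.* Replace $\partial_t$ by $\lambda$ with $\operatorname{Re}\lambda\ge0$. The resolvent problem has the form
$$\mathbf Z_y=\mathbb A\mathbf Z+a(\mathbf u_y,0,0)+\mathbf f,\qquad |\mathbf f|\le C|(f,F)|. \tag{5.9}$$

*Step 1: bounded frequencies.* Fix $\Lambda_0$ and let $|\lambda|\le\Lambda_0$. For $\lambda\ne0$, let $\mathsf P_\pm(\lambda)$ be the unstable projections of the limits $\mathbb A_\pm$. They have rank two.

At $\lambda=0$, the matrix $\mathbb A_\pm$ has the simple eigenvalues $1/\nu$ and $(g-q)/\nu$, and a semisimple triple eigenvalue $0$. The three small eigenvalues are $-\lambda/s+O(\lambda^2)$, where $s$ runs over the characteristic speeds. These speeds are distinct and nonzero, so $\mathbb A_\pm$ is analytically diagonalizable near $0$. Thus $\mathsf P_\pm$ extend continuously to $\lambda=0$, and the kernels
$$\mathsf G_\pm(y)=e^{y\mathbb A_\pm}\big((1-\mathsf P_\pm)\mathbf 1_{y>0}-\mathsf P_\pm\mathbf 1_{y<0}\big)$$
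are bounded uniformly in $y$ and $\lambda$.

For $y_0$ large and $\mathbf z_+\in\ker\mathsf P_+$, the equation
$$\mathbf Z(y)=e^{(y-y_0)\mathbb A_+}\mathbf z_++\int_{y_0}^\infty\mathsf G_+(y-y')\big[(\mathbb A-\mathbb A_+)\mathbf Z+a(\mathbf u_y,0,0)+\mathbf f\big](y')\,dy'$$
is solved by contraction in $L^\infty(y_0,\infty)$. The solution is bounded by $C(|\mathbf z_+|+|a|+\|\mathbf f\|_{L^1})$ and is continuous in $\lambda$, locally uniformly in $y$. For $\lambda\ne0$ the kernel decays exponentially, and this formula gives exactly the $L^2$ solutions, for any $\mathbf f\in L^2$.

For the shock we do the same at $-\infty$, with $\mathbf z_-\in\operatorname{ran}\mathsf P_-$. We continue these solutions to $y=0$. For the boundary layer, the boundary conditions form a $3\times3$ system for $\mathbf z_+$. For the shock, matching at $y=0$ and the equation for $a$ form a $6\times6$ system for $(\mathbf z_+,\mathbf z_-,a)$. In both cases the matrix is continuous in $\lambda$, and the right side is $O(\|\mathbf f\|_{L^1})$. We show that the matrix is injective.

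Let $\mathbf f=0$ and $\lambda\ne0$. For the boundary layer, injectivity is spectral stability. For the shock, $W-(a/\lambda)U^S_y$ solves the eigenvalue problem, so it vanishes. Then $a\,(\lambda+\int\varpi v_y)=0$, which gives $a=0$ and $W=0$.

Now let $\mathbf f=0$ and $\lambda=0$. By the integral equations, $W$ tends at $+\infty$ to an outgoing vector $W_\infty$, and for the shock $\mathbf Z\to0$ at $-\infty$.

- For the shock, integration gives $A_+W_\infty=a[\mathbf u]$.
- For the boundary layer, $\Phi$ is constant and $\Phi_1=0$. The bounded solution of $\mathcal H-\nu\mathcal H_y=\Phi_3$ is constant, and it vanishes at $y=0$. So $\Phi_3=0$.

In both cases $A_+W_\infty\in\mathbf L$, and Lemma 5.1 forces $W_\infty=0$. Hence $a=0$, $\Phi=0$ and $\mathcal H=0$. What remains is the scalar linearized profile equation, so $\phi=\psi$ is a multiple of $v_y$. This multiple is zero, by the boundary condition or by $a=0$.

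By compactness, (5.9) is uniquely solvable and
$$\|W\|_{L^\infty}\le C(\Lambda_0)\|(f,F)\|_{L^1}. \tag{5.10}$$

*Step 2: high frequencies.* Let $|\lambda|\ge1$ and $\mathcal A=\|W\|+\|(f,F)\|$. Test the system with $(q\phi,\ \psi-v\zeta/h,\ \zeta/h)$ and take real parts. This gives $\|(\psi,\zeta)_y\|\le C\mathcal A$. Testing only the last two equations gives $|\lambda|\|(\psi,\zeta)\|^2\le C\mathcal A^2$. Hence $\|\Phi_2\|_{H^1}\le C|\lambda|^{1/2}\mathcal A$.

Eliminating $\psi_y$ from the mass equation, we find
$$\lambda\phi+\phi_y+\frac{p+G}\mu\phi=\mathsf h+f_1+\frac{F_2}\nu,\qquad \mathsf h=\frac{\psi+\alpha\zeta/v-\Phi_2}\nu+av_y ,$$
with $\|\mathsf h\|_{H^1}\le C|\lambda|^{1/2}\mathcal A$. The energy estimate for this damped transport equation, applied to $\phi-\mathsf h/\lambda$, yields
$$\|\phi\|\le C\|(f,F)\|+C|\lambda|^{-1/2}\mathcal A .$$
Thus, if $\Lambda_0$ is large and $|\lambda|\ge\Lambda_0$,
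$$\|W\|\le C\|(f,F)\|. \tag{5.11}$$

*Step 3: return to the time variable.* For $\operatorname{Re}\lambda>0$, (5.9) defines a bijection $H^1\to L^2$ (with the boundary conditions) that is affine in $\lambda$. Its solution operator $\mathsf R(\lambda)$ is therefore analytic. Write $\hat f=\int_0^Te^{-\l t}f\,dt$ with $\l=\lambda$. Then
$$\hat W=\mathsf R(\lambda)(\hat f,\hat F)-e^{-\lambda T}\mathsf R(\lambda)(w(T),0).$$
By (5.10), (5.11), Minkowski's inequality and Plancherel's theorem, the first term lies in the Hardy space with values in $L^2(e^{-\theta_0|y|}dy)$. Its norm there is at most $C|\!|\!|(f,F)|\!|\!|$. The second term is $e^{-\lambda T}$ times a bounded analytic function. By the Paley–Wiener theorem, its inverse transform vanishes for $t<T$. ∎

## 6. Zeroth order estimates

### 6.1. Relative entropy estimates

With $\Psi(s)=s-1-\ln s$, let
$$\eta=\tfrac12\psi^2+\bar h\big[\alpha\Psi(v/\bar v)+g\Psi(h/\bar h)\big]\sim|W|^2 .$$
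Multiplying (4.2) by $(\bar p\phi/v,\ \psi,\ \zeta/h)$ gives
$$\mathcal D\eta+\Big[(p-\bar p-\Sigma)\psi-\frac{\Pi\zeta}h\Big]_\xi+\mathcal G=\frac{\bar p\phi}vS_1+\psi S_2+\frac{g\zeta}hS_3, \tag{6.1}$$
where
$$\mathcal G=\Sigma\psi_\xi+\Pi\Big(\frac\zeta h\Big)_\xi+\big((p-\bar p)\bar u_\xi-\mathcal V\big)\frac\zeta h+\frac{\bar p\phi^2}{v\bar v}\mathcal D\bar v+\Big[\frac{g\zeta^2}{h\bar h}-\alpha\Psi\Big(\frac v{\bar v}\Big)-g\Psi\Big(\frac h{\bar h}\Big)\Big]\mathcal D\bar h .$$
Put $\phi_1=\phi/\bar v$ and $\zeta_1=\zeta/\bar h$. Let $E=\mu u^B_\xi/v^B$ if the boundary layer is expansive, and $E=0$ otherwise.

**Lemma 6.1.** *We have*
$$\mathcal G-\tfrac12(p^BE\zeta_1^2)_\xi\ge c\big(\psi_\xi^2+\zeta_\xi^2+\mathsf e\,(\phi^2+\zeta^2)\big)-\big(C\mathsf l+C\omega+J\big)|W|^2 .$$

*Proof.* Cubic terms are $O(\varepsilon)$ times the quantities on the right. So it suffices to consider the quadratic part of $\mathcal G$:
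$$
\begin{aligned}
&\bar\nu\Big[\psi_\xi^2-\bar u_\xi\psi_\xi(\phi_1+2\zeta_1)+\bar u_\xi^2\phi_1\zeta_1+\bar h^{-1}(\zeta_\xi-\bar h_\xi\phi_1)(\zeta_\xi-\bar h_\xi\zeta_1)\Big]\\
&\quad+\bar p\bar u_\xi\zeta_1(\zeta_1-\phi_1)+\bar p\phi_1^2\mathcal D\bar v+\tfrac12(g\zeta_1^2-\alpha\phi_1^2)\mathcal D\bar h .
\end{aligned}\tag{6.2}
$$

Suppose first that $\xi\ge\beta/2$ or that $E=0$. Then $\mathsf e\le C/\beta$. The first line of (6.2) is at least
$$c(\psi_\xi^2+\zeta_\xi^2)-C|\bar U_\xi|^2(\phi^2+\zeta^2),\qquad\text{and}\qquad |\bar U_\xi|^2\le C(\mathsf e/\beta+\mathsf l+\omega)+J .$$
The correction term is absorbed in the same way, because $p^BE$ is nonincreasing.

The second line of (6.2) is a sum over the waves. In each summand we may replace $\bar p$ by the pressure of that wave, at the cost of $J|W|^2$. The contact wave and the compressive layers give $O(\mathsf l+\omega+J)|W|^2$. A rarefaction and an expansive layer give, respectively,
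$$pu_\xi\Big[\frac{\gamma+1}2\phi_1^2-\phi_1\zeta_1+\frac12\zeta_1^2\Big],\qquad vu_\xi\Big[\Big(q+\frac\alpha2\Big)\phi_1^2-q\phi_1\zeta_1+\Big(q-\frac g2\Big)\zeta_1^2\Big].$$
Both brackets are positive definite, the second because $q\ge g$.

It remains to treat $\xi\le\beta/2$ for an expansive layer. There $\bar U=U^B$ up to exponentially small terms, and we drop the superscript. By (1.4),
$$0<E\le\Gamma(v)-\Gamma(v_*)=v+p-(1+g)v_*\le p-gv,$$
$$\nu(pE)_\xi=-E\big[(q+\alpha)E+p(q-g)\big].$$
Put $s_1=\nu\psi_\xi$ and $s_2=\nu\zeta_\xi/v+E\zeta_1$. After multiplication by $\nu$, the corrected quadratic form equals
$$
\begin{aligned}
&s_1^2-Es_1(\phi_1+2\zeta_1)+E^2\phi_1\zeta_1+\frac\alpha q\,s_2\big(s_2+E\phi_1-E(1+q)\zeta_1\big)\\
&+Ev\Big[\Big(q+\frac\alpha2\Big)\phi_1^2-q\phi_1\zeta_1+\Big(q-\frac g2\Big)\zeta_1^2\Big]+\frac E2\big[(q+\alpha)E+p(q-g)\big]\zeta_1^2 .
\end{aligned}
$$
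Its minimum over $s_1,s_2$ is $Ev\,(c_1\phi_1^2-c_2\phi_1\zeta_1+c_3\zeta_1^2)$. Let $e=E/v\le q-g$. Since $\alpha\le\frac25$ and $q\ge\frac35$,
$$
\begin{aligned}
c_1&=q+\frac\alpha2-\frac e4\Big(1+\frac\alpha q\Big)\ge\frac{q+1}2,\qquad c_2=q-\frac{\alpha e(1+q)}{2q}\in[0,q],\\
c_3&=q-\frac g2+\frac{q(q-g)}2-e\Big(1+\frac\alpha{4q}+\frac{\alpha q}4-\frac q2\Big)\ge\frac{g+q(q-g)}2 .
\end{aligned}
$$
Hence $4c_1c_3-c_2^2\ge g+q^2(q-g)\ge g$. The form is therefore uniformly positive definite in $(s_1,s_2,\sqrt E\phi_1,\sqrt E\zeta_1)$. ∎

### 6.2. Estimates near the contact wave

**Lemma 6.2.** *With $N$ from Lemma 2.1,*
$$\iint\omega|W|^2\le\frac C\ell\mathcal M+C_\ell\int_0^T\frac1\tau\sum_{i=1}^Nm_i^2\,dt+C_*\mathcal R,$$
*where $C_\ell$ does not depend on $M$.*

*Proof.* Let $\pi_0=\alpha\zeta-p_m\phi$. Then $|W|^2\le C(\psi^2+\pi_0^2+\Xi^2)$. Extend $\Xi$ by zero to $\xi<0$. Lemma 2.1 gives
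$$\int\omega\Xi^2d\xi\le\ell^{-1}\|\Xi_\xi\|^2+C_\ell\tau^{-1}\sum m_i^2 .$$
It remains to prove $\iint\omega(\psi^2+\pi_0^2)\le C_*\mathcal R$.

Let $v^0=\alpha\Theta/p_m$. Fix $c_0>0$ so small that $\bar U=U^C+O(\tau^{-1})$ for $|x|\le2c_0\tau$. In this region, (4.2) gives
$$
\begin{aligned}
&\mathcal D\psi+(\pi_0/v^0)_\xi=\big(\Sigma+O(|W|^2+\tau^{-1/4}|W|)\big)_\xi+S_2,\\
&\mathcal D\pi_0+\gamma p_m\psi_\xi=(\gamma-1)\Pi_\xi+O\big((|W|+\tau^{-1})|\psi_\xi|+\psi_\xi^2+\tau^{-1}|W|+|S|\big).
\end{aligned}
$$
We use the multiplier
$$\varkappa=\tau^{-1/2}\Big(1-\rho\Big(\frac{|x|}{c_0\tau}\Big)\Big)\exp\Big(C_1\int_{-\infty}^ze^{-\kappa_0s^2}ds\Big).$$
For $C_1$ large, both $\varkappa_\xi$ and $(\varkappa v^0)_\xi$ are at least $c\omega-C\tau^{-3/2}$. Also $|\mathcal D\varkappa|\le C\tau^{-3/2}$. Integration by parts gives
$$\frac d{dt}\int\varkappa\psi\pi_0\,d\xi=\frac12\int\Big(\gamma p_m\varkappa_\xi\psi^2+\frac{(\varkappa v^0)_\xi}{(v^0)^2}\pi_0^2\Big)d\xi+\text{error}.$$
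The error is bounded by $C_*$ times
$$\tau^{-\frac12}\|W_\xi\|\big(\|W_\xi\|+\|W\|_{L^4}^2\big)+\tau^{-1}\|W\|_{L^3}^3+\tau^{-\frac34}\|W\|\|W_\xi\|+\tau^{-\frac54}+\int|r||W|\,d\xi .$$
By interpolation and Young's inequality, this is at most
$$C(\varepsilon+\beta^{-1/4})\|W_\xi\|^2+C\tau^{-5/4}+\int|r||W|\,d\xi .$$
Since $|\int\varkappa\psi\pi_0|\le C\beta^{-1/2}$, integration in time finishes the proof. ∎

### 6.3. A weighted entropy inequality

We use three weights $\mathsf w$:

- $\mathsf w=1$;
- $\mathsf w^+=\prod\rho(y/\ell)$, the product being taken over the compressive layers;
- $\mathsf w^-=\rho(-y/\ell)$, where $y$ is the coordinate of the shock.

Let $\mathbf q=(p-\bar p-\Sigma)\psi-\Pi\zeta/h+\frac12p^BE\zeta_1^2$.

**Lemma 6.3.** *If $M$ is large, depending on $\ell$, then for each of these weights*
$$
\begin{aligned}
&\int\mathsf w\eta(T)\,d\xi+c\iint\mathsf w\big(\psi_\xi^2+\zeta_\xi^2+\mathsf e\,(\phi^2+\zeta^2)+\omega|W|^2\big)\\
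&\quad\le\iint(\eta\,\mathcal D\mathsf w+\mathbf q\,\mathsf w_\xi)+C\iint\mathsf w\,\mathsf l\,\big(|W|^2+|X'|^2\big)+\frac C\ell\mathcal M+C_*\mathcal R .
\end{aligned}
$$

*Proof.* Multiply (6.1) by $\mathsf w$ and integrate. Apply Lemma 6.1, (3.3) and (4.3). The shift contributes at most $C\mathsf w\mathsf l|X'||W|$.

On the support of $\mathsf w^-$, both $K$ and $\omega$ are exponentially small, and we are done. For the other two weights, the term containing $K$ is
$$-\int\frac{K\Xi}\Theta\,d\xi+O(C_*\tau^{-5/4})+O\Big(\int J|W|^2d\xi\Big).$$
By (4.1), its first part equals $-M\tau^{-1}\sum m_i^2$. By Lemma 6.2, it absorbs $(C+1)\iint\omega|W|^2$ if $M$ is large. ∎

Taking $\mathsf w=1$, and replacing $T$ by every smaller time, we obtain
$$\sup_{[0,T]}\|W\|^2+\iint\big(\psi_\xi^2+\zeta_\xi^2+\mathsf e\,(\phi^2+\zeta^2)+\omega|W|^2\big)\le C\mathcal N+\frac C\ell\mathcal M+C_*\mathcal R. \tag{6.3}$$

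## 7. Higher order estimates

**Lemma 7.1.** *If $\ell$ is large, then $\mathcal M\le C\mathcal N+C_*\mathcal R$ and $\iint|W_t|^2\le C\mathcal M+C_*\mathcal R$.*

*Proof.* Let
$$\mathcal B(t)=\|(\psi,\zeta)_\xi\|^2+\int\big(|\bar U_\xi|^2+|\bar U_{\xi\xi}|^2\big)(\phi^2+\zeta^2)\,d\xi+\|S\|^2+\|S_{1\xi}\|^2 .$$
We have $\int_0^\infty\|U^C_{\xi\xi}\|^2dt\le C_*\beta^{-1/2}$. Together with (2.1), (2.3) and Lemma 4.1, this shows that $\int_0^T\mathcal B\,dt$ is bounded by a multiple of the right side of (6.3).

Let $Z=\mu(\ln(v/\bar v))_\xi$. Then
$$\mathcal DZ=\Big(\Sigma+\frac{\mu S_1}{\bar v}\Big)_\xi,\qquad (p-\bar p)_\xi=-\frac{pZ}\mu+O\big(|\zeta_\xi|+|\bar U_\xi||(\phi,\zeta)|\big).$$
With the momentum equation,
$$\mathcal D\Big(\frac{Z^2}2-\psi Z\Big)=Z\Big((p-\bar p)_\xi+\Big(\frac{\mu S_1}{\bar v}\Big)_\xi-S_2\Big)-\psi\Big(\Sigma+\frac{\mu S_1}{\bar v}\Big)_\xi .$$
At $\xi=0$ the mass equation gives $\phi_\xi=\psi_\xi$, so $Z(t,0)^2\le C\|\psi_\xi\|\|\psi_{\xi\xi}\|$. Therefore
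$$\frac d{dt}\int\Big(\frac{Z^2}2-\psi Z\Big)d\xi+c\|\phi_\xi\|^2\le C\|\psi_\xi\|\|\psi_{\xi\xi}\|+C\mathcal B. \tag{7.1}$$

Next multiply the last two equations of (4.2) by $-\psi_{\xi\xi}$ and $-\zeta_{\xi\xi}$. There are no boundary terms, since $W_t(t,0)=0$. The nonlinear terms satisfy $\||W_\xi||(\psi,\zeta)_\xi|\|\le C\varepsilon\|(\psi,\zeta)_\xi\|_{H^1}$. Thus
$$\frac d{dt}\big(\|\psi_\xi\|^2+g\|\zeta_\xi\|^2\big)+c\|(\psi,\zeta)_{\xi\xi}\|^2\le C\|\phi_\xi\|^2+C\mathcal B. \tag{7.2}$$

Add a small multiple of (7.2) to (7.1), integrate in time, and use (6.3). This gives $\mathcal M\le C\mathcal N+C\mathcal M/\ell+C_*\mathcal R$, and hence the first claim. The second is read from (4.2). ∎

## 8. Estimates near the compressive layers

It remains to bound $\mathcal N$. For each compressive layer, define
$$\mathcal F^\pm=\int_0^T\!\!\int\frac1\ell\,\rho'\Big(\pm\frac y\ell\Big)|W|^2\,dy\,dt,$$
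with $\mathcal F^-=0$ for the boundary layer.

### 8.1. Localization

Fix a layer and work in its frame. On $|y|\le2L$, the reference state and its first derivative differ from those of the profile by $O(1/\beta)$.

Add $v$ times the second equation of (4.2) to the third, where $v$ is the profile. On $|y|\le2L$ the system then takes the form (5.1), with $a$ proportional to $-X'$. Up to exponentially small terms, the sources satisfy
$$|(f,F)|\le C(\varepsilon+\beta^{-1})(|W|+|W_y|)+C\psi_y^2+C|r| .$$
This includes the term $aW_y$ caused by the motion of the frame. Hence
$$\int_0^T\!\!\int_{|y|\le2L}|(f,F)|^2\le C_*\mathcal R. \tag{8.1}$$

For $L'\in\{\ell,L\}$, put $\rho_{L'}=1-\rho(|y|/L')$. The function $\rho_{L'}(W-e^{-t}W(0))$ solves (5.1) with zero initial data. Its sources have the form
$$\rho_{L'}'\,\mathsf B(y)W+\mathbf r,\qquad |\!|\!|\mathbf r|\!|\!|^2\le\frac C{L'}\mathcal M+C_*\mathcal R, \tag{8.2}$$
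where $\mathsf B$ is a bounded matrix independent of $t$. Indeed, $\mathbf r$ consists of:

- terms $O(|\rho_{L'}'||W_y|)$;
- the localized sources from (8.1);
- terms containing $e^{-t}W(0)$;
- the tail $(\rho_{L'}-1)a\mathbf u_y$.

By the Cauchy–Schwarz inequality, $|\!|\!|\rho_\ell'W|\!|\!|^2\le C(\mathcal F^++\mathcal F^-)$. We apply Proposition 5.2 with $L'=\ell$. It is available by Theorem 1.3 and the hypothesis on the shock. The part $|y|\ge\ell$ of $\mathcal N$ is controlled by the elementary bound
$$\int_0^T|W(t,y)|^2dt\le C(1+|y|)\mathcal M. \tag{8.3}$$
Summing over the layers, we get
$$\mathcal N\le C\sum(\mathcal F^++\mathcal F^-)+\frac C\ell\mathcal M+C_*\mathcal R. \tag{8.4}$$

### 8.2. The perturbation is nearly stationary

Let
$$\mathcal E=\frac{\mathcal M}\ell+\frac{C_\ell}L\mathcal M+C_*\mathcal R,$$
where the constants $C_\ell$ and $C_*$ may be enlarged from line to line.

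**Lemma 8.1.** *For each compressive layer,*
$$\int_0^T\!\!\int\frac1\ell\rho'\Big(\frac y\ell\Big)\operatorname{dist}(A_+W,\mathbf L)^2\,dy\,dt\le C(\mathcal F^-+\mathcal E).$$

*Proof.* Define the filters $\mathcal Kf(t)=\int_0^te^{s-t}f(s)\,ds$ and $\mathcal K^\perp=1-\mathcal K$. They are bounded on $L^2(0,T)$, commute with (5.1) for zero initial data, and satisfy
$$\mathcal K^\perp f=\mathcal K(f_t)+e^{-t}f(0). \tag{8.5}$$
By (8.5) and Lemma 7.1,
$$|\!|\!|\rho_L'\mathsf B\,\mathcal K^\perp W|\!|\!|^2\le \frac CL\mathcal M+C_*\mathcal R .$$
Apply Proposition 5.2 to $\mathcal K^\perp$ of the localized solution with $L'=L$. This gives
$$\int_0^T\!\!\int_{|y|\le2\ell}|\mathcal K^\perp W|^2\le\frac{C_\ell}L\mathcal M+C_*\mathcal R. \tag{8.6}$$

For functions of time, write $f_1\approx f_2$ if $\|f_1-f_2\|^2_{L^2(0,T)}\le C\mathcal E$. Apply $\mathcal K$ to (5.1) and integrate in $y$. By (8.1), (8.5) and (8.6),
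$$\mathcal K\Phi(y)-\mathcal K\Phi(y')\approx(\mathcal Ka)\,\big(\mathbf u(y)-\mathbf u(y')\big)\qquad(|y|,|y'|\le2\ell). \tag{8.7}$$

On $\ell\le\pm y\le2\ell$ we have
$$\Phi-A_\pm W=O\big(e^{-2\theta_0|y|}|W|+|W_y|+|F|\big).$$
Together with (8.6), this shows that $\mathcal K\Phi\approx A_\pm W$ after averaging in $y$ against the probability density $\ell^{-1}\rho'(\pm y/\ell)$.

For the shock, take $y\in[\ell,2\ell]$ and $y'\in[-2\ell,-\ell]$ in (8.7). Then $\mathbf u(y)-\mathbf u(y')=[\mathbf u]+O(e^{-2\theta_0\ell})$, and $[\mathbf u]\in\mathbf L$. Averaging in $y$ and $y'$ proves the lemma in this case.

For the boundary layer, (8.7) says that $\mathcal K\Phi(y)\approx\mathcal K\Phi(0)$, and $\Phi_1(0)=0$. So we only need $\mathcal K\Phi_3(0)\approx0$. Let $\mathsf k(y)=\exp(-\int_0^y\nu^{-1}dy')$. By the definition of $\Phi_3$,
$$(\mathsf k\mathcal H)_y=\mathsf k_y\,(\Phi_3+p\Phi_1-F_3).$$
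Integrate over $(0,2\ell)$, use $\mathcal H(0)=0$, and apply $\mathcal K$. We find
$$(1-\mathsf k(2\ell))\,\mathcal K\Phi_3(0)\approx-\mathsf k(2\ell)\,\mathcal K\mathcal H(2\ell)\approx0 .$$
The last step uses (8.3) and $\mathsf k(2\ell)\le e^{-c\ell}$. ∎

### 8.3. Proof of Proposition 3.1

On the regions $\ell\le\pm y\le2\ell$, and up to a positive scaling factor for the shock,
$$\eta\,\mathcal D\mathsf w^\pm+\mathbf q\,\mathsf w^\pm_\xi=\pm\frac1\ell\rho'\Big(\pm\frac y\ell\Big)\Big[\mathsf q_\pm(W)+O\big((\varepsilon+e^{-\theta_0\ell}+\beta^{-1})|W|^2+|W||W_y|\big)\Big].$$
Also, $\iint\mathsf w^\pm\mathsf l\,(|W|^2+|X'|^2)\le Ce^{-\theta_0\ell}\mathcal N$. By Young's inequality, the term $|W||W_y|$ costs a small multiple of $\mathcal F^\pm$ plus $C\mathcal M/\ell$.

Since $\mathsf q_-$ is positive definite, Lemma 6.3 with the weight $\mathsf w^-$ gives
$$\mathcal F^-\le C\mathcal E .$$
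Lemma 6.3 with the weight $\mathsf w^+$, together with (5.8) and Lemma 8.1, then gives
$$\sum\mathcal F^+\le C\mathcal E .$$
By (8.4) and Lemma 7.1,
$$\mathcal M\le\Big(\frac C\ell+\frac{C_\ell}L+C_*(\varepsilon+\beta^{-1/4})\Big)\mathcal M+C_*\big(\|W(0)\|_{H^1}^2+\beta^{-1/4}\big).$$

Choose $\ell$ large; this fixes $N$ and $M$. Then choose $L$ large, and finally $\varepsilon$ small and $\beta_1$ large, so that the coefficient of $\mathcal M$ on the right is at most $1/2$. The bound for $W_t$ follows from Lemma 7.1. This proves Proposition 3.1, and with it Theorem 1.2. ∎
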